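\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{trm}{Theorem}[section]
\newtheorem{prop}[trm]{Proposition}
\newtheorem{lemma}[trm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[trm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{(-\Delta)^m}

\title{Sharp Morrey--Sobolev inequalities of arbitrary order\\ and their extremals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all integers $m>n/2$, we find the best constant in the inequality which bounds $\|u\|_{L^\infty(\R^n)}$ in terms of $\|\Delta^{\frac m2}u\|_{L^2(\R^n)}$ and of the measure of $\{u\neq0\}$. The only extremals are the multiples of the Green's function of a ball with pole at the center. The result follows from an isoperimetric inequality for the polyharmonic radius, valid for all $m$ and $n$, with a quadratic remainder independent of $m$. The main step is a reduction to lines, along which the dimension appears only through a monotone weight.
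\end{abstract}

\section{Introduction}
Given two integers $m,n\ge1$, we consider on $H^m(\R^n)$ the energy
$$
E(u):=\int_{\R^n}|\Delta^{\frac m2}u|^2dx,
$$
where $\Delta^{\frac m2}$ stands for $\nabla\Delta^{\frac{m-1}2}$ when $m$ is odd. The form of the Sobolev inequality for $E$ depends on the sign of
$$
\gamma:=2m-n.
$$
If $\gamma<0$, the energy controls the $L^{\frac{2n}{n-2m}}$ norm, and the best constant follows from the work of Lieb \cite{Lieb}. If $\gamma=0$, it controls an exponential integral, and the best exponent was found by Moser \cite{Moser} and Adams \cite{Adams}. If $\gamma>0$, the functions in $H^m(\R^n)$ are continuous and satisfy the Morrey--Sobolev inequality
\begin{equation}\label{morrey}
\|u\|_{L^\infty(\R^n)}^2\le C\,|\{u\ne0\}|^{\frac\gamma n}E(u).
\end{equation}
In the first two cases the sharp constants are dictated by concentration at a point, and boundary conditions play no role. Finding the best constant in \eqref{morrey} is instead a shape optimization problem. One has to maximize, among open sets of given measure, the diagonal values of the Green's function of $\lm$ with Dirichlet conditions. For $m=n=2$ this is the deflection of a clamped plate under a point load.

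The analogous first order problem, in $W^{1,p}(\R^n)$ with $p>n$, was solved by Talenti \cite[Theorem 2.E]{Talenti}. See \cite{Cianchi} for its stability and \cite{Kristaly} for manifolds. These results rest on Schwarz symmetrization, which does not preserve $H^m$ for $m\ge2$. For $n=1$ the best constant in \eqref{morrey} is known for every $m$, see Kalyabin \cite{Kal}. The case $m=2$ was settled recently by Bucur and Laugesen \cite[Theorems 1 and 2]{BL}, who rearrange $\Delta u$ and also treat other Lebesgue norms of the Laplacian. They use the fact that a radial function vanishing on the boundary of a ball is clamped as soon as its Laplacian has mean zero. For $m\ge3$ further conditions appear, and these are not preserved by rearrangement. The recent progress on other isoperimetric problems for clamped plates (see e.g. \cite{ABLL}, \cite{DSZ}) also concerns $m=2$. To our knowledge, the best constant in \eqref{morrey} was not known for any pair $(m,n)$ with $m\ge3$ and $n\ge2$.

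We determine it in all cases. Let $\omega$ be the measure of $\Sn$, with $\omega=2$ if $n=1$, and set
\begin{equation}\label{UR}
\kappa:=\frac1{4^{m-1}((m-1)!)^2\,\omega},\qquad
U_R(x):=\kappa\int_{|x|}^R(t^2-|x|^2)^{m-1}t^{1-n}dt\quad\text{for }|x|<R.
\end{equation}
We extend $U_R$ by zero. It is Boggio's Green's function of $B_R=B_R(0)$ with pole at the origin.

\begin{trm}\label{main1}
Let $2m>n$. If $u\in H^m(\R^n)$ and $\{u\neq0\}$ has finite measure, then
\begin{equation}\label{sharp}
\|u\|_{L^\infty(\R^n)}^2\le\frac{\kappa}{2m-n}\left(\frac{|\{u\neq0\}|}{|B_1|}\right)^{\frac{2m}n-1}\int_{\R^n}|\Delta^{\frac m2}u|^2dx.
\end{equation}
Equality holds if and only if $u=c\,U_R(\cdot-x_0)$ for some $c\in\R$, $R>0$ and $x_0\in\R^n$.
\end{trm}

We deduce Theorem \ref{main1} from a statement which makes sense for every sign of $\gamma$. Let $\Omega\subseteq\R^n$ be an open set of finite measure, and let $G_{\Omega,x}$ be the Dirichlet Green's function of $\lm$ with pole at $x\in\Omega$ (see Section \ref{prel}). The \emph{$m$-harmonic radius} $r_\Omega(x)$ is the number $r>0$ such that
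\begin{equation}\label{radius}
\lim_{y\to x}\big(G_{\Omega,x}(y)-U_r(y-x)\big)=0.
\end{equation}
For $m=1$ this is the classical harmonic radius, which is maximized by the ball among sets of given measure (see \cite{PS}, \cite{BF}). Our main result extends this property to every order, in quantitative form.

\begin{trm}\label{main2}
Let $m,n\ge1$, let $\Omega\subseteq\R^n$ be an open set with $|\Omega|=|B_R|$, and let $x\in\Omega$. Then the following holds:
\begin{enumerate}
\item Setting $\alpha:=|B_R(x)\setminus\Omega|/|\Omega|$, we have
\begin{equation}\label{quant}
r_\Omega(x)\le R\,e^{-\frac{\alpha^2}{4n^2}}.
\end{equation}
\item We have $r_\Omega(x)=R$ if and only if $\Omega\subseteq B_R(x)$ and $H^m_0(\Omega)=H^m_0(B_R(x))$. When $2m>n$, this means that $\Omega=B_R(x)$.
\end{enumerate}
\end{trm}

No regularity of $\Omega$ and no sign condition on $G_{\Omega,x}$ is assumed. The power $\alpha^2$ is optimal (Remark \ref{optimal}).

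The proof uses two different arguments, according to the size of $m$. In both, we bound the energy from below by pairing with an explicit polyharmonic function, so that no minimization problem has to be solved. A comparison of this kind is used by DelaTorre and Mancini \cite[Section 4.8]{DM} in place of capacity estimates on annuli of $\R^{2m}$.

For $m<n$, we pair $u$ with the fundamental solution, keeping only the trace-free part of the $m$-th derivatives. On a ball this part does not see the regular part of $U_R$, which is a radial polynomial of degree $2m-2$. The outcome is an estimate in terms of the integral of $|x|^{2m-2n}$ over $\Omega$, with equality for balls. It gives \eqref{quant} because the weight is strictly decreasing.

For $m\ge n$ this fails, and we restrict $u$ to the lines through the pole. We show that $E(u)$ dominates the average of a one-dimensional energy, in which $n$ enters only through a power weight. This energy couples the points $t$ and $-t$. Up to a constant, it is the energy of order $m$ of the rank one Dunkl operator \cite{Dunkl}, although we need nothing from that theory. The monotonicity of the weight allows us to estimate it by means of the ordinary Green's function of an interval. The use of chords through the pole is related to Malmheden's formula for polyharmonic functions in a ball \cite{AKS}.

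Our arguments use the Hilbert structure, the locality of $\lm$, and the fact that the load is a Dirac mass. They do not cover fractional orders, or the norms $\|u\|_{L^q}$ with $q<\infty$.

Section \ref{prel} gives a variational description of $r_\Omega$. Inequality \eqref{quant} is proved for $m<n$ in Section \ref{low} and for $m\ge n$ in Section \ref{high}. Section \ref{end} treats the equality cases and completes the proofs. The classical results that we quote are stated in the Appendix.

\section{Preliminaries}\label{prel}
All functions are real valued. We write $E(u,v)$ for the bilinear form associated with $E$, and $H^m_0(\Omega)$ for the closure of $C^\infty_c(\Omega)$ in $H^m(\R^n)$. If $|\Omega|<+\infty$, Poincar\'e's inequality shows that $E^{1/2}$ is an equivalent norm on $H^m_0(\Omega)$. If $B$ is a ball, every function in $H^m(\R^n)$ vanishing a.e. outside $B$ belongs to $H^m_0(B)$.

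It is convenient to use the variable $\rho=|x|^2$. For $k>0$ and $F\in C^\infty_c([0,\infty))$, let
$$
Q_k(F):=\int_0^\infty|F^{(m)}(\rho)|^2\rho^{k+m-1}d\rho.
$$

\begin{lemma}\label{radial}
Let $H$ be a homogeneous harmonic polynomial of degree $l$ with $\int_{\Sn}H^2d\theta=1$. Let $F\in C^\infty_c([0,\infty))$, $u(x)=H(x)F(|x|^2)$ and $k=\frac n2+l$. Then
\begin{equation}\label{Deltam}
\Delta^mu=4^mH(x)\,\rho^{1-k}\big(\rho^{k+m-1}F^{(m)}\big)^{(m)}\qquad\text{and}\qquad E(u)=\frac{4^m}2Q_k(F).
\end{equation}
Moreover, for every $k>0$,
\begin{equation}\label{shift}
Q_k(\rho F)\le Q_{k+2}(F).
\end{equation}
\end{lemma}
\begin{proof}
We have $\Delta u=4H\,(\rho F''+kF')$. The $m$-th power of the operator $F\mapsto\rho F''+kF'$ and the operator $F\mapsto\rho^{1-k}(\rho^{k+m-1}F^{(m)})^{(m)}$ both map $\rho^s$ to
$$
\prod_{j=0}^{m-1}(s-j)(s+k-1-j)\;\rho^{s-m}.
$$
Hence they coincide, which is the first identity. It gives
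$$
E(u)=\frac{(-4)^m}2\int_0^\infty F\,\big(\rho^{k+m-1}F^{(m)}\big)^{(m)}d\rho.
$$
The second identity follows by $m$ integrations by parts, since the boundary terms are $O(\rho^k)$ as $\rho\to0$.

Finally, if $f=F^{(m-1)}$, then $(\rho F)^{(m)}=\rho f'+mf$. Expanding the square and integrating the mixed term by parts, we find
$$
Q_k(\rho F)=Q_{k+2}(F)-mk\int_0^\infty f^2\rho^{k+m-1}d\rho.\qedhere
$$
\end{proof}

Let $M_u(\rho)$ be the mean value of $u$ on the sphere $|x|^2=\rho$. If $u\in C^\infty_c(\R^n)$, then $M_u\in C^\infty_c([0,\infty))$, because a smooth even function of $t$ is a smooth function of $t^2$. For $\eps>0$ we define
\begin{equation}\label{Neps}
N_\eps(u):=\sum_{j=0}^{m-1}\frac{(-\eps^2)^j}{j!}M_u^{(j)}(\eps^2)=\frac{(-1)^m}{(m-1)!}\int_{\eps^2}^\infty M_u^{(m)}(\rho)\rho^{m-1}d\rho.
\end{equation}
For every compact interval $I\subset(0,\infty)$, the map $u\mapsto M_u$ is bounded from $H^m(\R^n)$ to $H^m(I)\subset C^{m-1}(I)$. So the sum in \eqref{Neps} defines a bounded functional on $H^m(\R^n)$, supported on $\partial B_\eps$, and $N_\eps(u)$ is continuous in $\eps$.

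\begin{lemma}\label{fund}
For any $u\in C_c^\infty(\R^n)$ and $\eps>0$, we have
$$
\int_{\R^n}U_\eps\lm u\,dx=u(0)-N_\eps(u).
$$
\end{lemma}
\begin{proof}
Set $h=\rho^{\frac n2+m-1}M_u^{(m)}$. Its derivatives of order less than $m$ vanish at $0$, and $h^{(m)}$ is integrable. Spherical means commute with $\Delta$, so \eqref{Deltam} with $l=0$ and Taylor's formula give
\[\begin{split}
\int_{B_t}(t^2-|x|^2)^{m-1}\lm u\,dx&=\frac\omega2(-4)^m\int_0^{t^2}(t^2-\rho)^{m-1}h^{(m)}d\rho\\
&=\frac\omega2(-4)^m(m-1)!\,h(t^2).
\end{split}\]
Multiplying by $\kappa t^{1-n}$ and integrating over $0<t<\eps$, we obtain
$$
\int_{\R^n}U_\eps\lm u\,dx=\frac{(-1)^m}{(m-1)!}\int_0^{\eps^2}M_u^{(m)}\rho^{m-1}d\rho.
$$
The same expression with $\infty$ in place of $\eps^2$ equals $M_u(0)=u(0)$.
\end{proof}

For $0<\eps<r$ we have
\begin{equation}\label{diff}
(U_r-U_\eps)(x)=\frac\kappa2\int_{\eps^2}^{r^2}(s-|x|^2)_+^{m-1}s^{-\frac n2}ds.
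\end{equation}
This function belongs to $W^{m,\infty}(\R^n)\cap H^m_0(B_r)$ and is positive in $B_r$. Its value at the origin is $\kappa\int_\eps^rt^{\gamma-1}dt$.

From now on, $\Omega$ is an open set of finite measure, the pole is the origin, and $\overline{B_\eps}\subset\Omega$. The Green's function $G=G_{\Omega,0}$ is defined by
$$
\lm G=\delta_0\ \text{ in }\Omega,\qquad w:=G-U_\eps\in H^m_0(\Omega).
$$
By Lemma \ref{fund}, this means that $w\in H^m_0(\Omega)$ satisfies
\begin{equation}\label{riesz}
E(w,u)=N_\eps(u)\qquad\text{for all }u\in H^m_0(\Omega).
\end{equation}
Hence $G$ exists and is unique. By \eqref{diff}, it does not depend on $\eps$, and $G_{B_R,0}=U_R$. On smooth bounded domains it is the usual Green's function.

\begin{prop}\label{var}
The function $w$ is smooth in $B_\eps$, and
\begin{equation}\label{Seps}
w(0)=E(w)=S_\eps(\Omega):=\sup_{u\in C^\infty_c(\Omega)\setminus\{0\}}\frac{N_\eps(u)^2}{E(u)}.
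\end{equation}
In particular, \eqref{radius} holds at $x=0$ if and only if
\begin{equation}\label{rS}
S_\eps(\Omega)=\kappa\int_\eps^rt^{\gamma-1}dt.
\end{equation}
If $\gamma>0$, we also have
\begin{equation}\label{point}
\sup_{u\in H^m_0(\Omega)\setminus\{0\}}\frac{u(0)^2}{E(u)}=\frac\kappa\gamma\,r_\Omega(0)^\gamma,
\end{equation}
and the maximizers are the nonzero multiples of $G$.
\end{prop}
\begin{proof}
By \eqref{riesz} and the Cauchy--Schwarz inequality, $S_\eps(\Omega)=E(w)=N_\eps(w)$. Moreover $\lm w=0$ in $B_\eps$, so $w$ is smooth there. Take $\delta<\eps$ and $\chi\in C^\infty_c(B_\eps)$ with $\chi=1$ near $\overline{B_\delta}$. Lemma \ref{fund}, applied to $\chi w$ with radius $\delta$, gives $w(0)=N_\delta(w)$. Letting $\delta\nearrow\eps$ we get \eqref{Seps}. Since $G-U_r=w-(U_r-U_\eps)$, we obtain \eqref{rS}.

Let $\gamma>0$. Then $U_\eps$ is bounded and $\lm U_\eps=\delta_0-N_\eps\in H^{-m}(\R^n)$, so $U_\eps\in H^m(\R^n)$. Hence $G\in H^m_0(\Omega)$ and $E(G,u)=u(0)$ for every $u\in H^m_0(\Omega)$. The supremum in \eqref{point} is therefore attained exactly at the nonzero multiples of $G$. It equals $G(0)=\kappa\eps^\gamma/\gamma+w(0)$, and \eqref{rS} gives the conclusion.
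\end{proof}

Equation \eqref{rS} has at most one solution $r$, and it has one if $\gamma\ge0$. For $\gamma<0$, its solvability is part of Proposition \ref{proplow}. Since $U_{\lambda r}(\lambda x)=\lambda^\gamma U_r(x)$, we have $r_{\lambda\Omega}(0)=\lambda r_\Omega(0)$. In the proof of \eqref{quant} we can thus assume
\begin{equation}\label{norm}
x=0,\qquad|\Omega|=|B_1|=\frac\omega n,\qquad\alpha=\frac{|B_1\setminus\Omega|}{|B_1|}.
\end{equation}

\section{The case $m<n$}\label{low}
In this section we compare $u$ with the fundamental solution of $\lm$. Note that here $n\ge2$.

\begin{lemma}\label{tracefree}
Let $m<n$. For any $u\in C^\infty_c(\Omega)$, we have
$$
N_\eps(u)^2\le\frac\kappa\omega\,E(u)\int_{\Omega\setminus B_\eps}|x|^{2m-2n}dx.
$$
\end{lemma}
\begin{proof}
Let $Y_j$ be the harmonic polynomials of degree $m$ given by Proposition \ref{harm}, and set
$$
Tu(x):=\sum_jY_j\Big(\frac x{|x|}\Big)\,Y_j(\nabla)u(x),\qquad x\ne0.
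$$
Since $\sum_jY_j(\xi)^2=|\xi|^{2m}$, the Cauchy--Schwarz inequality and Plancherel's theorem yield
\begin{equation}\label{TE}
\int_{\R^n}|Tu|^2dx\le\sum_j\int_{\R^n}|Y_j(\nabla)u|^2dx=E(u).
\end{equation}
The operator $T$ commutes with orthogonal transformations, hence with spherical means. By \eqref{hobson}, it maps $F(|x|^2)$ to $(2|x|)^mF^{(m)}(|x|^2)$. So the mean value of $Tu$ on $\partial B_t$ is $(2t)^mM_u^{(m)}(t^2)$, and \eqref{Neps} becomes
$$
N_\eps(u)=\frac{(-1)^m}{2^{m-1}(m-1)!\,\omega}\int_{\Omega\setminus B_\eps}|x|^{m-n}\,Tu\,dx.
$$
Here we have used that $Tu=0$ outside $\Omega$. The square of the coefficient is $\kappa/\omega$, and we conclude by the Cauchy--Schwarz inequality and \eqref{TE}.
\end{proof}

\begin{prop}\label{proplow}
Let $m<n$ and assume \eqref{norm}. Then $r_\Omega(0)$ is well defined and $r_\Omega(0)\le e^{-\frac{\alpha^2}{2n^2}}$.
\end{prop}
\begin{proof}
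Note that $B_\eps\subset\Omega\cap B_1$, and that $\Omega\setminus B_1$ and $B_1\setminus\Omega$ both have measure $\alpha\omega/n$. The weight $|x|^{2m-2n}$ is radially decreasing, so
$$
\frac1\omega\int_{\Omega\setminus B_1}|x|^{2m-2n}dx\le\frac\alpha n.
$$
For the same reason, its integral over $B_1\setminus\Omega$ is at least its integral over the shell $1-\alpha<|x|^n<1$. Let $\sigma:=2(n-m)/n\ge2/n$. Since $s^{-\sigma}\ge1+\sigma(1-s)$, we get
$$
\frac1\omega\int_{B_1\setminus\Omega}|x|^{2m-2n}dx\ge\frac1n\int_{1-\alpha}^1s^{-\sigma}ds\ge\frac\alpha n+\frac{\alpha^2}{n^2}.
$$
Lemma \ref{tracefree} now gives
$$
0\le\frac{S_\eps(\Omega)}\kappa\le\int_\eps^1t^{\gamma-1}dt-\frac{\alpha^2}{n^2}.
$$
Hence \eqref{rS} has a solution $r\in[\eps,1]$. As $\gamma>-n$, it satisfies
$$
\frac{\alpha^2}{n^2}\le\int_r^1t^{\gamma-1}dt\le\int_r^1t^{-n-1}dt=\frac{r^{-n}-1}n.
$$
Therefore $r^{-n}\ge1+\frac{\alpha^2}n\ge e^{\frac{\alpha^2}{2n}}$.
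\end{proof}

\section{The case $m\ge n$}\label{high}
For $\theta\in\Sn$, let
$$
d(\theta):=\inf\{t>0\::\:t\theta\notin\Omega\}\in(0,+\infty].
$$
This function is lower semicontinuous. The set $\Omega_*:=\{t\theta:\theta\in\Sn,\ 0\le t<d(\theta)\}$ is contained in $\Omega$, so that
\begin{equation}\label{core}
\frac1n\int_{\Sn}d(\theta)^nd\theta=|\Omega_*|\le|\Omega|.
\end{equation}
In particular, $d$ is finite almost everywhere. We will bound $r_\Omega(0)$ by a mean of $d$ of order strictly less than $n$.

\begin{prop}\label{big}
Let $m\ge n$ and $p:=n-\frac12$. Then
$$
r_\Omega(0)^p\le\frac1\omega\int_{\Sn}d(\theta)^pd\theta.
$$
\end{prop}

In Section 4.1 we reduce the energy to lines. In Section 4.2 we construct the comparison function on a single line. Proposition \ref{big} is proved in Section 4.3, and \eqref{quant} is deduced in Section 4.4.

\subsection{Restriction to the lines through the pole}
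Given a function $v$ on $\R$, we define $v_e$ and $v_o$ on $(0,\infty)$ by
$$
v(t)=v_e(t^2)+t\,v_o(t^2),\qquad t\ne0,
$$
and we set
$$
Jv(\rho):=\rho^{\frac{m-1}2}\Big(v_e^{(m)}(\rho),\ \sqrt\rho\;v_o^{(m)}(\rho)\Big)\in\R^2.
$$
The operator $J$ does not depend on $n$. It annihilates the polynomials of degree at most $2m-1$, and $|Jv|$ is unchanged if $v(t)$ is replaced by $v(-t)$.

\begin{lemma}\label{lines}
Let $u\in C^\infty_c(\R^n)$, and set $u_\theta(t):=u(t\theta)$ for $\theta\in\Sn$, $t\in\R$. Then
\begin{equation}\label{slice}
E(u)\ge\frac{4^m}2\int_{\Sn}\int_0^\infty|Ju_\theta|^2\rho^{\frac n2}d\rho\,d\theta.
\end{equation}
Moreover, for every $v\in H^m(\R)$,
\begin{equation}\label{iso}
\int_\R|v^{(m)}|^2dt=4^m\int_0^\infty|Jv|^2\rho^{\frac12}d\rho.
\end{equation}
\end{lemma}
\begin{proof}
Assume first that $u$ is a finite sum
\begin{equation}\label{finite}
u(x)=\sum_iH_i(x)F_i(|x|^2),
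\end{equation}
where $F_i\in C^\infty_c([0,\infty))$ and the $H_i$ are homogeneous harmonic polynomials, orthonormal in $L^2(\Sn)$. Write the degree of $H_i$ as $l_i=2j_i+e_i$, with $e_i\in\{0,1\}$. Then
$$
(u_\theta)_e=\sum_{e_i=0}H_i(\theta)\rho^{j_i}F_i,\qquad(u_\theta)_o=\sum_{e_i=1}H_i(\theta)\rho^{j_i}F_i.
$$
By orthonormality and $j_i$ applications of \eqref{shift},
$$
\int_{\Sn}\int_0^\infty|Ju_\theta|^2\rho^{\frac n2}d\rho\,d\theta=\sum_iQ_{\frac n2+e_i}(\rho^{j_i}F_i)\le\sum_iQ_{\frac n2+l_i}(F_i).
$$
By \eqref{Deltam}, the terms of \eqref{finite} are orthogonal for $E$, and the last sum equals $2\cdot4^{-m}E(u)$. This proves \eqref{slice} for functions of the form \eqref{finite}.

For a general $u\in C_c^\infty(\R^n)$, take $\chi\in C^\infty_c([0,\infty))$ with $\chi(|x|^2)=1$ on the support of $u$. Take also polynomials $q_j$ converging to $u$ in $C^m$ on a closed ball containing the support of $\chi(|x|^2)$. By Proposition \ref{harm}, the functions $u_j:=\chi(|x|^2)q_j$ have the form \eqref{finite}. We have $E(u_j)\to E(u)$, and $J(u_j)_\theta(\rho)\to Ju_\theta(\rho)$ for all $\theta$ and $\rho>0$. Fatou's lemma gives \eqref{slice}.

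If $n=1$, then $l_i\le1$ and $j_i=0$, so the inequality above is an identity. Thus \eqref{iso} holds on a dense subspace of $H^m(\R)$. If $v_j\to v$ in $H^m(\R)$ with $v_j$ in this subspace, then $Jv_j$ is a Cauchy sequence in $L^2(\rho^{1/2}d\rho)$, and it converges to $Jv$ in $L^2_{loc}(0,\infty)$. So \eqref{iso} holds for $v$.
\end{proof}

\subsection{The Green's function of a chord}
We now use \eqref{iso} to represent $v(0)$ in terms of $Jv$. We need to know the kernel only near the origin, together with its total energy.

\begin{lemma}\label{chord}
Let $0<a\le b<+\infty$ and $c:=\frac{2ab}{a+b}$. There exists a measurable function $K:(0,\infty)\to\R^2$ with the following properties:
\begin{enumerate}
\item $\displaystyle(m-1)!\,v(0)=\int_0^\infty K\cdot Jv\;\rho^{\frac12}d\rho$ for every $v\in C^\infty_c(\R\setminus\{-a,b\})$.
\item $|K(\rho)|^2=\rho^{m-2}$ for $0<\rho<a^2$.
\item $\displaystyle\int_0^\infty|K|^2\rho^{\frac12}d\rho=\frac{2c^{2m-1}}{2m-1}$.
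\end{enumerate}
\end{lemma}
\begin{proof}
Let $\kappa_1:=2\cdot4^{-m}((m-1)!)^{-2}$ be the value of $\kappa$ for $n=1$. By Section \ref{prel}, the Green's function of $(-c,c)$ with pole at $0$ is
$$
g_0(t)=\kappa_1\int_{|t|}^c(s^2-t^2)^{m-1}ds.
$$
Writing $\int_{|t|}^c=\int_0^c-\int_0^{|t|}$, we see that $g_0(t)=\lambda|t|^{2m-1}+q(t)$ on $[-c,c]$, where $\lambda\in\R$ and $q$ is a polynomial of degree $2m-2$.

Set $\beta:=\frac{b-a}{2ab}$. Then $1-\beta a=a/c$ and $1+\beta b=b/c$. Hence $1+\beta t>0$ on $[-a,b]$, and $t\mapsto t/(1+\beta t)$ maps $[-a,b]$ diffeomorphically onto $[-c,c]$. Define
$$
g(t):=(1+\beta t)^{2m-1}g_0\Big(\frac t{1+\beta t}\Big)\quad\text{for }t\in[-a,b],
$$
and $g:=0$ elsewhere. On $[-a,b]$ we have $g(t)=\lambda|t|^{2m-1}+\tilde q(t)$, with the same $\lambda$ and a polynomial $\tilde q$ of degree at most $2m-1$. So $(-1)^mg^{(2m)}=\delta_0$ in $(-a,b)$. The derivatives of $g$ of order less than $m$ vanish at $-a$ and $b$, because those of $g_0$ vanish at $\pm c$. Thus $g\in H^m_0(-a,b)$ is the Green's function of $(-a,b)$ with pole at $0$, and
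\begin{equation}\label{g0}
\int_\R|g^{(m)}|^2dt=g(0)=g_0(0)=\kappa_1\frac{c^{2m-1}}{2m-1}.
\end{equation}

Let $K:=4^m(m-1)!\,Jg$. Property 3 follows from \eqref{iso} and \eqref{g0}. If $v$ is as in property 1, its restriction to $(-a,b)$ has compact support. Hence $v(0)=\int_\R g^{(m)}v^{(m)}dt$, and property 1 follows from the bilinear form of \eqref{iso}.

Finally, $a\le c$, and on $(-a,a)$ the difference $g-g_0$ is a polynomial of degree at most $2m-1$. So $Jg=Jg_0$ on $(0,a^2)$. On this interval $(g_0)_o=0$ and
$$
(g_0)_e(\rho)=\frac{\kappa_1}2\int_\rho^{c^2}(s-\rho)^{m-1}s^{-\frac12}ds,\qquad
(g_0)_e^{(m)}(\rho)=\frac{(-1)^m}{4^m(m-1)!}\,\rho^{-\frac12}.
$$
This gives property 2.
\end{proof}

\subsection{Change of weight}
The energies in \eqref{slice} and \eqref{iso} differ only by the factor $\rho^{\frac{n-1}2}$. The next lemma controls the loss caused by this factor when the chord is not centered at the pole.

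\begin{lemma}\label{oneD}
Let $m\ge n$, $p=n-\frac12$ and $0<a,b<+\infty$. For every $v\in C^\infty_c(\R\setminus\{-a,b\})$ we have
$$
\big((m-1)!\,v(0)\big)^2\le\frac2\gamma\Big(\frac{a^p+b^p}2\Big)^{\frac\gamma p}\int_0^\infty|Jv|^2\rho^{\frac n2}d\rho.
$$
\end{lemma}
\begin{proof}
Replacing $v(t)$ with $v(-t)$ if necessary, we can assume $a\le b$. Let $c$ and $K$ be as in Lemma \ref{chord}. By the Cauchy--Schwarz inequality,
$$
\big((m-1)!\,v(0)\big)^2\le\int_0^\infty|K|^2\rho^{1-\frac n2}d\rho\int_0^\infty|Jv|^2\rho^{\frac n2}d\rho.
$$
Property 2 gives $\int_0^{a^2}|K|^2\rho^{1-\frac n2}d\rho=2a^\gamma/\gamma$. For $\rho\ge a^2$ we have $\rho^{1-\frac n2}\le a^{1-n}\rho^{\frac12}$, so properties 2 and 3 give
$$
\int_{a^2}^\infty|K|^2\rho^{1-\frac n2}d\rho\le2a^{1-n}\,\frac{c^{2m-1}-a^{2m-1}}{2m-1}.
$$
Setting $L:=\big(\frac{a^p+b^p}2\big)^{1/p}$, it remains to prove that
\begin{equation}\label{means}
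a^{1-n}\int_a^ct^{2m-2}dt\le\int_a^Lt^{\gamma-1}dt.
\end{equation}
Both sides are homogeneous of degree $\gamma$ in $(a,b)$. We can therefore take $a=1$ and regard $c$ and $L$ as functions of $b\ge1$. Both sides vanish at $b=1$, and
$$
\frac{dc}{db}=\frac{c^2}{2b^2},\qquad\frac{dL}{db}=\frac12L^{1-p}b^{p-1}.
$$
Hence \eqref{means} follows if we show that $c^{2m}\le L^{\gamma-p}b^{p+1}$. The inequalities between power means give $c\le\sqrt b\le L$. Moreover $\gamma-p\geq0$, because $m\ge n$. Therefore
$$
L^{\gamma-p}b^{p+1}\ge b^{\frac{\gamma+p+2}2}=b^{m+\frac34}\ge b^m\ge c^{2m}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{big}]
Let $u\in C^\infty_c(\Omega)$. For almost every $\theta$, the numbers $a=d(-\theta)$ and $b=d(\theta)$ are finite, and the points $-a\theta$ and $b\theta$ do not belong to $\Omega$. So $u_\theta\in C^\infty_c(\R\setminus\{-a,b\})$, and $u_\theta(0)=u(0)$. By \eqref{slice}, Lemma \ref{oneD} and the definition of $\kappa$,
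$$
E(u)\ge\frac\gamma\kappa\,u(0)^2\,\frac1\omega\int_{\Sn}\Big(\frac{d(\theta)^p+d(-\theta)^p}2\Big)^{-\frac\gamma p}d\theta.
$$
The function $s\mapsto s^{-\gamma/p}$ is convex, so Jensen's inequality yields
$$
E(u)\ge\frac\gamma\kappa\,u(0)^2\Big(\frac1\omega\int_{\Sn}d(\theta)^pd\theta\Big)^{-\frac\gamma p}.
$$
By density this holds on $H^m_0(\Omega)$, and \eqref{point} gives the conclusion.
\end{proof}

\subsection{The remainder term}
\begin{prop}\label{prophigh}
Let $m\ge n$ and assume \eqref{norm}. Then $r_\Omega(0)\le e^{-\frac{\alpha^2}{4n^2}}$.
\end{prop}
\begin{proof}
Set $\tau:=p/n=1-\frac1{2n}$. The function $s^\tau$ is concave, and its second derivative is at most $-\tau(1-\tau)$ on $(0,1]$. Hence
\begin{equation}\label{concave}
s^\tau\le1+\tau(s-1)-\frac{\tau(1-\tau)}2(1-s)_+^2\qquad\text{for all }s>0.
\end{equation}
By \eqref{core} and the inclusion $\Omega_*\subseteq\Omega$,
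$$
\frac1\omega\int_{\Sn}d^n\,d\theta\le1,\qquad\frac1\omega\int_{\Sn}(1-d^n)_+\,d\theta=\frac{|B_1\setminus\Omega_*|}{|B_1|}\ge\alpha.
$$
We take $s=d(\theta)^n$ in \eqref{concave} and average over $\Sn$. Proposition \ref{big} and the Cauchy--Schwarz inequality give
$$
r_\Omega(0)^p\le1-\frac{\tau(1-\tau)}2\alpha^2=1-\frac{p\,\alpha^2}{4n^2}\le e^{-\frac{p\alpha^2}{4n^2}}.\qedhere
$$
\end{proof}

\section{Extremals and the proofs of Theorems \ref{main1} and \ref{main2}}\label{end}

\begin{proof}[Proof of Theorem \ref{main2}]
\emph{1.} This follows from Propositions \ref{proplow} and \ref{prophigh}.

\emph{2.} Take $x=0$ and assume $r_\Omega(0)=R$. By \eqref{quant} we have $\alpha=0$, so $|\Omega\setminus B_R|=|B_R\setminus\Omega|=0$. Since $\Omega$ is open, it follows that $\Omega\subseteq B_R$.

By \eqref{riesz}, the function $W:=U_R-U_\eps$ represents $N_\eps$ on $H^m_0(B_R)$. So $w=G_{\Omega,0}-U_\eps$ is the $E$-orthogonal projection of $W$ onto $H^m_0(\Omega)$. Proposition \ref{var} gives $E(w)=E(W)$, and therefore $W=w\in H^m_0(\Omega)$. Recall that $W\in W^{m,\infty}(\R^n)$ and $W>0$ in $B_R$. For any $\varphi\in C^\infty_c(B_R)$ we then have $\varphi/W\in W^{m,\infty}(\R^n)$, so that $\varphi=(\varphi/W)W\in H^m_0(\Omega)$. Hence $H^m_0(\Omega)=H^m_0(B_R)$.

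Conversely, if these spaces coincide, then $S_\eps(\Omega)=S_\eps(B_R)$ and $r_\Omega(0)=R$. When $2m>n$, the elements of $H^m_0(\Omega)$ are continuous and vanish at every point outside $\Omega$. In this case the equality of the two spaces forces $\Omega=B_R$.
\end{proof}

A function $u$ as in Theorem \ref{main1} need not belong to $H^m_0(\{u\ne0\})$, since its derivatives may be nonzero on the nodal set. We deal with this by a small enlargement.

\begin{lemma}\label{enlarge}
Let $u\in H^m(\R^n)$ be such that $D:=\{u\ne0\}$ has finite measure. For every $\delta>0$ there exists an open set $\Omega\supseteq D$ with $|\Omega|\le|D|+\delta$ and $u\in H^m_0(\Omega)$.
\end{lemma}
\begin{proof}
The gradient of a Sobolev function vanishes almost everywhere on the zero set of that function. By induction, all the derivatives of $u$ of order at most $m-1$ vanish a.e. outside $D$. Fix quasicontinuous representatives of these derivatives, and let $Z$ be the union of $D$ with the sets where they are nonzero. Then $|Z|=|D|$. We take an open set $\Omega\supseteq Z$ with $|\Omega|\le|D|+\delta$ and apply Proposition \ref{hedberg}.
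\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Assume $u\not\equiv0$. Let $D=\{u\neq0\}$ and define $R$ by $|D|=|B_R|$. Since $u$ is continuous and tends to zero at infinity, $|u|$ attains its maximum at some point $x_0$. Lemma \ref{enlarge} provides open sets $\Omega_j\supseteq D$ with $u\in H^m_0(\Omega_j)$ and $|\Omega_j\setminus D|\to0$. We apply \eqref{point} and \eqref{quant} in $\Omega_j$ with pole $x_0$. Letting $j\to+\infty$, we obtain
\begin{equation}\label{improved}
\|u\|_{L^\infty(\R^n)}^2\le\frac\kappa\gamma R^\gamma e^{-\frac{\gamma\alpha^2}{4n^2}}E(u),\qquad\text{where }\alpha=\frac{|B_R(x_0)\setminus D|}{|D|}.
\end{equation}
This implies \eqref{sharp}.

If equality holds in \eqref{sharp}, then $\alpha=0$ by \eqref{improved}. So $u$ vanishes a.e. outside $B_R(x_0)$, and $u\in H^m_0(B_R(x_0))$. By Proposition \ref{var}, $u$ is a multiple of $U_R(\cdot-x_0)$. The same proposition shows that these functions give equality, since $\{U_R\ne0\}=B_R$.
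\end{proof}

\begin{rem}\label{optimal}
By Proposition \ref{boggio}, $r_{B_1}(x)=1-|x|^2$ for all $m$ and $n$. On the other hand, $|B_1(x)\setminus B_1|$ is comparable to $|x|$ as $x\to0$. So $\alpha^2$ cannot be replaced in \eqref{quant} by a positive multiple of a lower power of $\alpha$.
\end{rem}

\begin{rem}
Let $n=2m\ge4$, let $\Omega$ be a smooth bounded domain, and set $\beta^*:=2m/\kappa$ and $h_k:=\sum_{j=1}^k\frac1j$. Let $\mathcal R_\Omega(x)$ be the limit of $G_{\Omega,x}(y)+\kappa\log|y-x|$ as $y\to x$. The quantity
$$
\mathcal C(\Omega):=|\Omega|+\frac{|\mathbb S^{2m}|}{2^{2m}}\exp\Big(\beta^*\max_\Omega\mathcal R_\Omega+m(h_{2m-1}-h_{m-1})\Big)
$$
bounds the Adams functional along blowing-up subcritical extremals \cite{DM}. By \cite[Theorem 1.1]{CD}, it is the exact concentration level of that functional. From \eqref{UR} we get $U_r(y)=\kappa\big(\log\frac r{|y|}-\frac12h_{m-1}\big)+o(1)$ as $y\to0$, so that $\beta^*\mathcal R_\Omega=2m\log r_\Omega-mh_{m-1}$. Theorem \ref{main2} then gives
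$$
\mathcal C(\Omega)\le\Big(1+2\binom{2m}m^{-1}e^{m(h_{2m-1}-2h_{m-1})}\Big)|\Omega|,
$$
with equality only for balls. For $m=1$ the right-hand side would be the value $(1+e)|\Omega|$ found for the disk by Carleson and Chang \cite{CC}.
\end{rem}

\appendix
\section{Appendix: Some classical results}
The first two statements below can be found in \cite[Chapter IV, Section 2]{SW}. The third is the harmonic case of Hobson's formula \cite{Hobson}.

\begin{prop}\label{harm}
\mbox{}
\begin{enumerate}
\item Every polynomial on $\R^n$ is a finite sum of terms $|x|^{2j}H(x)$, with $H$ homogeneous and harmonic. Homogeneous harmonic polynomials of different degrees are orthogonal in $L^2(\Sn)$.
\item If $n\ge2$, the space of homogeneous harmonic polynomials of degree $m$ has a basis $\{Y_j\}$ such that $\sum_jY_j(\xi)^2=|\xi|^{2m}$ and $\sum_jY_j(Ox)Y_j(O\xi)=\sum_jY_j(x)Y_j(\xi)$ for every orthogonal matrix $O$.
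\item If $Y$ is a homogeneous harmonic polynomial of degree $m$ and $F$ is smooth, then
\begin{equation}\label{hobson}
Y(\nabla)\big[F(|x|^2)\big]=2^mY(x)F^{(m)}(|x|^2).
\end{equation}
\end{enumerate}
\end{prop}

The next result is the spectral synthesis theorem for Sobolev spaces. It is needed only for Lemma \ref{enlarge}.

\begin{prop}[Theorem 9.1.3 of \cite{AH}]\label{hedberg}
Let $\Omega\subseteq\R^n$ be open and $u\in H^m(\R^n)$. Then $u\in H^m_0(\Omega)$ if and only if, for every multi-index $\nu$ with $|\nu|\le m-1$, the $(m-|\nu|,2)$-quasicontinuous representative of $\partial^\nu u$ vanishes $(m-|\nu|,2)$-quasi everywhere outside $\Omega$.
\end{prop}

Boggio's formula with an arbitrary pole is used only in Remark \ref{optimal}.

\begin{prop}[\cite{Boggio}, see Lemma 2.27 of \cite{GGS}]\label{boggio}
For $x,y\in B_1$ with $x\ne y$, we have
$$
G_{B_1,x}(y)=U_s(y-x),\qquad\text{where }s^2=|x-y|^2+(1-|x|^2)(1-|y|^2).
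$$
\end{prop}

\end{document}
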